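\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Maximum Cut on Interval Graphs of Bounded Length Ratio and Minimum Bisection on All Interval Graphs are Quasi-polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barsukov and Roy~\cite{BR} proved that Maximum Cut is NP-complete on interval graphs with two interval lengths, one of which grows with the input. They asked what happens when the set of lengths is fixed. We show that, for every fixed finite set of positive lengths, the problem can be solved exactly in quasi-polynomial time. More generally, time $2^{(t\log n)^{O(1)}}$ suffices on $K_{1,t}$-free interval graphs. For minimization no restriction is needed: we solve Minimum Bisection in quasi-polynomial time on all interval graphs, although Maximum Bisection is NP-complete on this class. Hence neither of our two problems is NP-hard, unless all of NP can be solved in quasi-polynomial time.
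\end{abstract}

\noindent\textbf{Keywords:} maximum cut, minimum bisection, interval graph, quasi-polynomial time

\section{Introduction}

The \emph{cut value} of a vertex set $S$ in a graph is the number of edges with exactly one end in $S$. Maximum Cut asks for a set of largest cut value. Maximum Bisection and Minimum Bisection ask for the largest and the smallest cut value of a set that contains half of the vertices.

All three problems are NP-complete in general~\cite{GJS}. Maximum Cut stays NP-complete on split graphs~\cite{BJ} and on permutation graphs~\cite{permutation}, and Minimum Bisection does on unit disk graphs~\cite{DM}. On interval graphs, the hardness of Maximum Cut was established by Adhikary et al.~\cite{ABMR}. It carries over to Maximum Bisection by adding isolated vertices. To our knowledge, the complexity of Minimum Bisection on interval graphs has not been determined.

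Our starting point is a series of papers on how many interval lengths the hardness of Maximum Cut requires. De Figueiredo et al.~\cite{count4} brought the number down to four, and Barsukov and Roy~\cite{BR} to two. In the latter reduction, the ratio of the two lengths grows with the instance. Question~1 of~\cite{BR} asks for the complexity of the problem when the lengths come from a fixed set $C$. We show that no choice of positive lengths makes it NP-hard, unless NP has algorithms running in \emph{quasi-polynomial} time, that is, in time $2^{(\log n)^{O(1)}}$. All that we need is the absence of a large induced star $K_{1,t}$.

\begin{theorem}\label{th:max}
Maximum Cut on $K_{1,t}$-free interval graphs with $n$ vertices can be solved in time $2^{(t\log n)^{O(1)}}$. The same holds when the size of one side of the cut is prescribed.
\end{theorem}

\begin{corollary}\label{cor:ratio}
Maximum Cut can be solved in time $2^{(\rho\log n)^{O(1)}}$ on graphs that have an interval model with all lengths in $[1,\rho]$. In particular, it can be solved in quasi-polynomial time for every fixed finite set $C$ of positive lengths.
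\end{corollary}

The case $C=\{1\}$ is that of unit interval graphs. The corollary also shows that the polynomial growth of the ratio in~\cite{BR} is hard to avoid. For $\rho=n^{o(1)}$ it gives time $2^{n^{o(1)}}$. For $\rho=n^{\delta}$ with any fixed $\delta>0$, the problem is NP-complete: pad the instances of~\cite{BR} with isolated intervals.

Our second result is that long intervals, which make the maximization hard, do no such harm to the minimization.

\begin{theorem}\label{th:min}
Given an interval graph with $n$ vertices and an integer $k$, a set of $k$ vertices of minimum cut value can be found in time $2^{(\log n)^{O(1)}}$. In particular, Minimum Bisection on interval graphs can be solved in quasi-polynomial time.
\end{theorem}

Trying all $k$ also gives the edge expansion and a sparsest cut of an interval graph. For sparsest cut, a linear-time algorithm is known on unit interval graphs~\cite{BBPP}.

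Theorem~\ref{th:min} does not extend to chordal graphs or to cocomparability graphs, the two classes whose intersection is the class of interval graphs, unless NP has quasi-polynomial algorithms. The argument is standard. Add $n$ isolated vertices to an $n$-vertex split or permutation graph and take the complement. The new graph belongs to the same class, and its minimum bisection value is $n^2$ minus the maximum cut value of the old one.

Both algorithms are deterministic. Their exponents are large, and we do not obtain polynomial time.

\section{Preliminaries}

Let $G$ be an interval graph with $n\geq2$ vertices. An interval model can be computed in polynomial time~\cite{BL}, and we identify each vertex $x$ with its interval $[\ell(x),r(x)]$. Only the order of the endpoints matters to our algorithms, so we assume that the endpoints are the $2n$ distinct integers $1,\dots,2n$. A \emph{point} is a number $i+\frac12$ with $i\in\{0,\dots,2n\}$. A \emph{segment} is an open interval between two points, and the \emph{line} is the segment $(\frac12,2n+\frac12)$. For a segment $J$, let $B_J$ be the set of vertices contained in $J$. Logarithms are binary.

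\paragraph{The objective.}
Let $e(S)$ be the number of edges inside $S$, and let $e(X,Y)$ be the number of edges between disjoint sets $X$ and $Y$. For a function $g$ on vertices, $g(S)$ denotes $\sum_{x\in S}g(x)$. We study the following problem: given $\theta\in\{1,-1\}$, rational vertex weights $b$, and an integer $k$,
\begin{equation}\label{eq:problem}
\text{maximize}\quad f(S)=\theta\, e(S)+b(S)\quad\text{over all sets $S$ of $k$ vertices.}
\end{equation}
The cut value of $S$ is $\deg(S)-2e(S)$. So we maximize it by taking $\theta=-1$ and $b=\frac12\deg$, and we minimize it by taking $\theta=1$ and $b=-\frac12\deg$. From now on, $S$ is one fixed optimal solution of~\eqref{eq:problem}. It is not known to the algorithm.

\paragraph{Flips.}
We identify a set of vertices with its indicator vector, and a vertex $y$ with the set $\{y\}$. For vectors $z,z'$ indexed by vertices, put
\[
\ip{z}{z'}=\sum_{x}\sum_{y\in N(x)}z(x)z'(y)\qquad\text{and}\qquad z\cdot z'=\sum_x z(x)z'(x).
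\]
A vector is \emph{balanced} if its entries sum to zero. A vector $z$ is a \emph{flip} if $S+z$ is again the indicator vector of a set. Its \emph{gain} is $\Delta(z)=f(S+z)-f(S)$. As $S$ is optimal, every balanced flip has $\Delta(z)\leq0$. Two flips with disjoint supports satisfy
\begin{equation}\label{eq:sum}
\Delta(z+z')=\Delta(z)+\Delta(z')+\theta\ip{z}{z'}.
\end{equation}

\paragraph{Layouts.}
A \emph{layout} consists of a nonempty set $P$ of points inside the line and a \emph{class} $V_c$ for every $c\in P$. Every interval of $V_c$ must contain $c$, and every interval that contains a point of $P$ must belong to exactly one class. The set $P$ cuts the line into segments called \emph{gaps}. The classes and the sets $B_J$, for gaps $J$, partition the vertices. There are no edges between different gaps.

Write $S_c=S\cap V_c$. The \emph{field} at $x\in V_c$ is
\[
h(x)=b(x)+\theta\,\bigl|(N(x)\cap S)\setminus V_c\bigr|.
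\]
A class is a clique, so the number of edges inside $S_c$ depends only on $|S_c|$. Therefore
\begin{equation}\label{eq:field}
\Delta(z)=h\cdot z\leq0\qquad\text{for every balanced flip $z$ supported on one class.}
\end{equation}

A vertex $y\notin V_c$ is on the \emph{right side} of $c$ if it belongs to a class $V_d$ with $d>c$ or to a gap to the right of $c$. Otherwise it is on the \emph{left side}. Let $x\in V_c$. If $y$ is on the right side, then $x$ and $y$ are adjacent exactly when $\ell(y)<r(x)$. If $y$ is on the left side, they are adjacent exactly when $\ell(x)<r(y)$. In both cases we call the two compared endpoints the \emph{facing} endpoints of $x$ and $y$.

\section{Background}

The reductions of~\cite{ABMR,count4,BR} rely on intervals that pass over many gadgets. Each gadget is colored about half Red and half Blue, so such an interval is almost unaffected by the gadgets under it and can carry one bit past them. Corollary~\ref{cor:ratio} says that this feature is essential for hardness.

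On the algorithmic side, Kratochv\'il, Masa\v{r}\'ik and Novotn\'a~\cite{KMN} gave a subexponential algorithm for Maximum Cut on mixed unit interval graphs. Approximation schemes for all interval graphs were found recently by Ahmadzadeh and Alimi~\cite{AA} and by DeHaan and Lee~\cite{DL}. Alimi et al.~\cite{AMPR} solve some related problems exactly on windows of bounded width. Their method needs an optimal solution that is closed under passing to larger intervals, which optimal cuts need not be.

We borrow several ideas. Approximating the selected part of a clique of intervals by a few counts is a step in Nonner's approximation scheme for Densest $k$-Subgraph~\cite{Nonner}. Storing intervals in a binary hierarchy of segments is classical, and is applied to Maximum Cut in~\cite{AA}. What we call the area is a centered version of the cut norm of Frieze and Kannan~\cite{FK}. Lemma~\ref{lem:frame} uses the pigeonhole argument on subset sums familiar from Eisenbrand and Shmonin~\cite{ES}. The main new ingredient is a way to repeat the approximation until it becomes exact.

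\section{Overview of the algorithm}

We keep a \emph{draft}, which is a guess for $S_c$ in each of a small number of classes, and we improve it by a \emph{correction step}. The step receives a short \emph{advice} about $S$. The advice cuts the classes into cells and says how many errors the draft makes in each cell. From this we estimate the fields and select the vertices again. The algorithm tries every possible advice.

Inside a cell we may still select wrongly, because we do not know how the errors of different classes interleave there. The interaction between the errors that we miss in this way is a small fraction of the largest interaction they could have, which we call their \emph{area}. The new errors cancel in every cell, and the optimality of $S$ then bounds their area by the value that they lose. So each step halves the area, and $O(\log n)$ steps remove the loss completely.

For Theorem~\ref{th:max}, every class interacts only with nearby classes. We can therefore recover $S_c$ from a window around $c$ that shrinks with every step.

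For Theorem~\ref{th:min}, a class may interact with very many short intervals, and we cannot afford advice about all of them. Instead, we solve the gaps recursively against the current draft. We show that the result is accurate enough whenever the gaps are \emph{stable}, and that polylogarithmically many points suffice to make all gaps stable.

\section{Tents and areas}

Fix a layout and a number $0<\eps<1$. The two lemmas of this section tell us where to cut the line.

Let $E\subseteq V_c$, let $J$ be a segment, and choose a side of $c$. Denote by $E^J$ the set of intervals of $E$ whose endpoint facing this side lies in $J$. Consider a vertex $y$ on this side, with facing endpoint $a$. Let $i$ be the number of intervals of $E^J$ whose facing endpoint is to the left of $a$. The \emph{tent} of $E$ on $J$ is the function
\[
\tau_{E,J}(y)=\min\bigl(i,\ |E^J|-i\bigr).
\]
It vanishes when $a\notin J$.

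\begin{lemma}\label{lem:tent}
With this notation, the following hold.
\begin{enumerate}
\item[(i)] There is a balanced vector $z$ with entries in $\{-1,0,1\}$, supported on $E^J$, such that $\ip{z}{y}=\tau_{E,J}(y)$ for all $y$ on the chosen side. If $|E^J|$ is even, then $z$ is nonzero on all of $E^J$.
\item[(ii)] There is a set of $O(\eps^{-1}\log n)$ points with the following property. Cut the line at these points, and possibly at others. If $y$ is on the chosen side and its facing endpoint lies in $J$, then the part containing that endpoint contains the facing endpoints of at most $\eps\,\tau_{E,J}(y)$ intervals of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order $E^J$ by facing endpoints, and put $s=|E^J|$.

(i) Assign $+1$ to the first $\lfloor s/2\rfloor$ intervals and $-1$ to the last $\lfloor s/2\rfloor$. The first $i$ entries sum to $\min(i,s-i)$, and the others sum to the opposite number. The neighbors of $y$ in $E^J$ are the first $i$ intervals on the left side, and the last $s-i$ on the right side. So this vector works for the left side, and its negative works for the right side.

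(ii) Take the two ends of $J$. Also take the two points next to the facing endpoint of every interval whose rank in $E^J$, counted from the left or from the right, has the form $\lceil(1+\eps)^j\rceil$ with an integer $j\geq0$. These are $O(\eps^{-1}\log n)$ points.

Consider the part that contains the facing endpoint of $y$. If $i=0$, it contains no facing endpoint of $E$, since rank $1$ has been cut off. If $i\geq1$, choose $j$ with $(1+\eps)^j\leq i<(1+\eps)^{j+1}$. The part contains only ranks strictly between $\lceil(1+\eps)^j\rceil$ and $\lceil(1+\eps)^{j+1}\rceil$. There are at most $\eps(1+\eps)^j\leq\eps i$ such ranks. Counting from the right gives the bound $\eps(s-i)$.
\end{proof}

Now let $E\subseteq V_c$ and $F\subseteq V_d$ be sets of even size in distinct classes. Their \emph{area} is
\[
A(E,F)=\max\bigl\{\ip{z}{z'} : z\in[-1,1]^E\text{ and }z'\in[-1,1]^F\text{ are balanced}\bigr\}.
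\]
Since $z$ can be negated, this is also the maximum of $|\ip{z}{z'}|$.

\begin{lemma}\label{lem:area}
With this notation, the following hold.
\begin{enumerate}
\item[(i)] The maximum is attained by vectors $z\in\{-1,1\}^E$ and $z'\in\{-1,1\}^F$. In particular, $A(E,F)$ is an integer.
\item[(ii)] There is a set of $O(\eps^{-1}\log n)$ points with the following property. Cut the line at these points, and possibly at others. Then at most $2\eps A(E,F)$ pairs $(x,y)\in E\times F$ have their facing endpoints in the same part.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A bilinear function on a product of two polytopes attains its maximum at a pair of extreme points. An extreme balanced vector in $[-1,1]^E$ has at most one entry different from $\pm1$. As $|E|$ is even, the other entries sum to an odd integer, so this entry is $\pm1$ as well. The same holds for $F$.

(ii) We may assume that $F$ is nonempty. Choose a point that cuts the line into segments $J_1,J_2$, each containing the facing endpoints of half of $F$. Call these halves $F_1,F_2$. Apply Lemma~\ref{lem:tent}(ii) to $E$ on both segments, for the side of $d$. The number of pairs in question is then at most
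\[
\eps\,\tau_{E,J_1}(F_1)+\eps\,\tau_{E,J_2}(F_2).
\]
Let $z$ be the vector of Lemma~\ref{lem:tent}(i) for $J_1$. The tent on $J_1$ vanishes on $F_2$, and $F_1-F_2$ is balanced. Hence $\tau_{E,J_1}(F_1)=\ip{z}{F_1-F_2}\leq A(E,F)$. The second term is bounded in the same way.
\end{proof}

\section{The correction step}\label{sec:correction}

\paragraph{Stable gaps.}
An \emph{exchange} in a segment $J$ is a pair $(X,Y)$ with $X\subseteq B_J\cap S$, $Y\subseteq B_J\setminus S$ and $|X|=|Y|$. Its \emph{price} is
\[
\kappa(X,Y)=-\Delta(Y)-\Delta(-X).
\]
A gap $J$ is \emph{stable} if
\begin{equation}\label{eq:stable}
\Delta(Y+z_1)+\Delta(-X+z_2)\leq0
\end{equation}
for every exchange $(X,Y)$ in $J$, every $c\in P$, and all balanced flips $z_1,z_2$ supported on the intervals of $V_c$ that have an endpoint in $J$. This does not follow from the optimality of $S$, because the two flips in~\eqref{eq:stable} change the size of $S$. Taking $z_1=z_2=0$ shows that every exchange in a stable gap has nonnegative price.

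\paragraph{Drafts.}
Let $W\subseteq P$ be a set of at most $m$ points. We work in one of two situations.
\begin{enumerate}
\item[(A)] No interval is contained in a gap.
\item[(B)] $\theta=1$, $W=P$, and all gaps are stable.
\end{enumerate}
A \emph{draft} on $W$ is a family $T=(T_c)_{c\in W}$ with $T_c\subseteq V_c$ and $|T_c|=|S_c|$. Its \emph{errors} form the sets $E_c=T_c\mathbin{\triangle}S_c$, which have even size. The draft is \emph{$\Psi$-close} if it satisfies the following conditions.
\begin{enumerate}
\item[(C1)] $A(E_c,E_d)\leq\Psi$ for all distinct $c,d\in W$.
\item[(C2)] In situation (B), $\tau_{E_c,J}(X\cup Y)\leq4\kappa(X,Y)+\Psi$ for every $c\in W$, every gap $J$, and every exchange $(X,Y)$ in $J$.
\end{enumerate}
Every draft is $n^2$-close, since the left-hand sides are at most $n^2$ and prices are nonnegative.

\paragraph{Advice.}
The correction step receives a draft $T$ and an advice. The first part of the advice is a set $\Pi\supseteq W$ of points. It cuts the line into \emph{strips}. For $c\in W$, a \emph{cell} of $V_c$ consists of the intervals of $V_c$ whose left endpoint lies in a given strip and whose right endpoint lies in a given strip. For every cell $Q$ of $V_c$, the advice states the two numbers
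\[
|S\cap Q\cap T_c|\qquad\text{and}\qquad|(S\cap Q)\setminus T_c|.
\]
In situation (B), it also states $|S\cap B_J|$ for every gap $J$.

A draft $U$ is \emph{conforming} if replacing $S$ by $U_c$ gives the same two numbers for every cell of every $V_c$, $c\in W$. The draft $(S_c)_{c\in W}$ is conforming.

\paragraph{The step.}
It consists of three operations.
\begin{enumerate}
\item Choose any conforming draft $U$.
\item In situation (B), for every gap $J$, find a set $U_J\subseteq B_J$ of size $|S\cap B_J|$ that maximizes $f\bigl(U_J\cup\bigcup_{c}U_c\bigr)$. This is an instance of~\eqref{eq:problem} on $G[B_J]$, with $\theta=1$ and weights $b(y)+|N(y)\cap\bigcup_cU_c|$.
\item Let $\hat S$ be the union of all the sets $U_c$ and $U_J$. Define $\hat h$ like $h$, with $\hat S$ in place of $S$. Output a conforming draft $T'$ that maximizes $\hat h(T'_c)$ for every $c\in W$.
\end{enumerate}
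The third operation takes the prescribed number of vertices of largest $\hat h$ from each set $Q\cap T_c$ and $Q\setminus T_c$. So, apart from solving the instances in the second operation, the step takes time polynomial in the sizes of the input and the advice.

To analyze it, let $c\in W$ and $y\notin V_c$. Denote by $\mu_c(y)$ the number of errors $x\in E_c$ of the input draft $T$ such that the facing endpoints of $x$ and $y$ lie in the same strip.

\begin{lemma}\label{lem:cells}
Let $U$ and $U'$ be conforming drafts, and let $c\in W$.
\begin{enumerate}
\item[(i)] The restriction $v$ of $U_c-S_c$ to any union of cells is balanced, and $|\ip{v}{y}|\leq\mu_c(y)$ for all $y\notin V_c$.
\item[(ii)] $|\ip{U_c-S_c}{U'_d-S_d}|\leq2\mu_c(E_d)$ for all $d\in W\setminus\{c\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a cell $Q$, the sets $U_c$ and $S_c$ have the same size, and each differs from $T_c$ in $|Q\cap E_c|$ vertices. So the restriction of $U_c-S_c$ to $Q$ is balanced and has at most $2|Q\cap E_c|$ nonzero entries.

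(i) If the facing endpoints of $Q$ and of $y$ lie in different strips, then $y$ is adjacent to all of $Q$ or to none of it. Such a cell contributes zero. On the remaining cells together, $v$ has at most $\mu_c(y)$ entries of each sign.

(ii) By (i), the left-hand side is at most the sum of $\mu_c$ over the support of $U'_d-S_d$. The function $\mu_c$ is constant on every cell $Q$ of $V_d$, and this support has at most $2|Q\cap E_d|$ vertices in $Q$.
\end{proof}

Let $W'$ consist of those $c\in W$ for which no vertex of $V_c$ has a neighbor in a class $V_d$ with $d\notin W$. In situation (B), we have $W'=W$.

\begin{lemma}\label{lem:correction}
Suppose that $T$ is $\Psi$-close. Then there is an advice of $O(m^7\log^3n)$ bits for which the output $T'$, restricted to $W'$, is $\Psi/2$-close and satisfies
\[
\Delta(T'_c-S_c)\geq-\lfloor\Psi/10\rfloor\qquad\text{for all }c\in W'.
\]
\end{lemma}

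\begin{proof}
Put $\eps=1/(60m)$. Let $\Pi$ consist of $W$, of the points that Lemma~\ref{lem:area}(ii) gives for all pairs $E_c,E_d$, and, in situation (B), of the points that Lemma~\ref{lem:tent}(ii) gives for every $E_c$ on every gap. There are $O(m^3\log n)$ strips and hence $O(m^7\log^2n)$ cells, so the advice has the stated length. By (C1), for distinct $c,d\in W$,
\begin{equation}\label{eq:classes}
\mu_c(E_d)\leq2\eps\Psi.
\end{equation}
In situation (B), condition (C2) gives, for every exchange $(X,Y)$ in a gap,
\begin{equation}\label{eq:gaps}
\mu_c(X\cup Y)\leq\eps\bigl(4\kappa(X,Y)+\Psi\bigr).
\end{equation}
Write $u_c=U_c-S_c$ and $w_c=T'_c-S_c$, and let $E'_c$ be the support of $w_c$.

\medskip\noindent\emph{The solutions of the gaps.}
Assume situation (B). For a gap $J$, put $X_J=(S\cap B_J)\setminus U_J$ and $Y_J=U_J\setminus S$. This is an exchange. Let $\kappa$ be its price.

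Replacing every $S_c$ by $U_c$ changes the weight of $y\in B_J$ in the instance on $G[B_J]$ by $\sum_c\ip{u_c}{y}$. The set $U_J$ is optimal for the changed weights, and $S\cap B_J$ is feasible. Hence
\[
0\leq\Delta(Y_J-X_J)+\sum_{c}\ip{u_c}{Y_J-X_J}.
\]
Since $\theta=1$, equation~\eqref{eq:sum} gives $\Delta(Y_J-X_J)=-\kappa-e(X_J,Y_J)\leq-\kappa$. By Lemma~\ref{lem:cells}(i) and~\eqref{eq:gaps},
\[
\kappa\leq\sum_c\mu_c(X_J\cup Y_J)\leq\frac{4\kappa+\Psi}{60}.
\]
Thus $4\kappa\leq\Psi$, and~\eqref{eq:gaps} yields
\begin{equation}\label{eq:response}
\mu_c(X_J\cup Y_J)\leq2\eps\Psi\qquad\text{for all }c\in W.
\end{equation}

\medskip\noindent\emph{The loss in one class.}
Let $c\in W'$. The choice of $T'_c$ gives $\hat h\cdot w_c\geq0$, because $S_c$ was one of the options. By~\eqref{eq:field},
\[
-\Delta(w_c)\leq(\hat h-h)\cdot w_c
=\theta\sum_{d\in W\setminus\{c\}}\ip{w_c}{u_d}+\theta\sum_{J}\ip{w_c}{Y_J-X_J}.
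\]
The last sum occurs only in situation (B), where it has at most $m+1$ terms. By Lemma~\ref{lem:cells}, \eqref{eq:classes} and~\eqref{eq:response}, the right-hand side is at most
\[
(m-1)\cdot4\eps\Psi+(m+1)\cdot2\eps\Psi\leq\Psi/10.
\]
It is an integer, so
\begin{equation}\label{eq:loss}
\Delta(w_c)\geq-\lfloor\Psi/10\rfloor.
\end{equation}

\medskip\noindent\emph{Condition (C1) for $T'$.}
Let $c,d\in W'$ be distinct. By Lemma~\ref{lem:area}(i), there are balanced vectors $z\in\{-1,1\}^{E'_c}$ and $z'\in\{-1,1\}^{E'_d}$ with $\theta\ip{z}{z'}=A(E'_c,E'_d)$. Every entry of $(w_c\pm z)/2$ is either zero or the corresponding entry of $w_c$. So these two vectors are balanced flips, and so are $(w_d\pm z')/2$. By the optimality of $S$, and by~\eqref{eq:sum} and~\eqref{eq:field},
\begin{align*}
0&\geq\Delta\Bigl(\frac{w_c+z}2+\frac{w_d+z'}2\Bigr)+\Delta\Bigl(\frac{w_c-z}2+\frac{w_d-z'}2\Bigr)\\
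&=\Delta(w_c)+\Delta(w_d)+\frac\theta2\ip{w_c}{w_d}+\frac12A(E'_c,E'_d).
\end{align*}
Lemma~\ref{lem:cells}(ii) and~\eqref{eq:classes} give $|\ip{w_c}{w_d}|\leq4\eps\Psi$. Together with~\eqref{eq:loss}, this shows that
\[
A(E'_c,E'_d)\leq\frac{2\Psi}5+4\eps\Psi\leq\frac\Psi2.
\]

\medskip\noindent\emph{Condition (C2) for $T'$.}
Assume situation (B). Fix $c\in W$, a gap $J$, and an exchange $(X,Y)$ in $J$ of price $\kappa$. The intervals of $V_c$ with an endpoint in $J$ form a union of cells, since $P\subseteq\Pi$. Let $v$ be the restriction of $w_c$ to them. It is balanced, so its support has even size. The flip $w_c-v$ is balanced too, and hence~\eqref{eq:field} and~\eqref{eq:loss} give
\[
\Delta(v)\geq\Delta(w_c)\geq-\Psi/10.
\]
By Lemma~\ref{lem:tent}(i), there is a balanced vector $z$, equal to $\pm1$ on the support of $v$ and zero elsewhere, such that $\ip{z}{y}=\tau_{E'_c,J}(y)$ for all $y\in B_J$. Apply~\eqref{eq:stable} to the balanced flips $z_1=(v+z)/2$ and $z_2=(v-z)/2$. Using~\eqref{eq:sum} and~\eqref{eq:field}, we obtain
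\begin{align*}
0&\geq-\kappa+\Delta(v)+\ip{z_1}{Y}-\ip{z_2}{X}\\
&=-\kappa+\Delta(v)+\frac12\,\tau_{E'_c,J}(X\cup Y)+\frac12\ip{v}{Y-X}.
\end{align*}
Lemma~\ref{lem:cells}(i) and~\eqref{eq:gaps} give $|\ip{v}{Y-X}|\leq\eps(4\kappa+\Psi)$. As $\kappa\geq0$, it follows that
\[
\tau_{E'_c,J}(X\cup Y)\leq2\kappa+\frac\Psi5+\eps(4\kappa+\Psi)\leq4\kappa+\frac\Psi2.\qedhere
\]
\end{proof}

\paragraph{Iteration.}
Put $R=\lceil2\log n\rceil+1$. Given the numbers $|S_c|$, we can start from an arbitrary draft, which is $n^2$-close, and apply $R$ correction steps. With the right advice, the input of the last step is $1$-close and its output is $\frac12$-close. Areas are integers, so Lemma~\ref{lem:correction} and~\eqref{eq:field} show that the final draft $T$ satisfies
\begin{equation}\label{eq:final}
\Delta(T_c-S_c)=0\qquad\text{and}\qquad\ip{T_c-S_c}{T_d-S_d}=0
\end{equation}
for all distinct $c,d$ on which it is defined. The whole run uses $O(m^7\log^4n)$ bits of advice, including the numbers $|S_c|$. Our algorithms try all bit strings of this length, and abandon a run if its advice cannot be followed.

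\section{Maximum Cut}

\begin{proof}[Proof of Theorem~\ref{th:max}]
We may assume that $t\geq2$. It suffices to solve the problem for a prescribed size $k$, since all values of $k$ can be tried. Take $\theta=-1$ and
\[
b(x)=\frac{\deg(x)}2+\frac{\ell(x)}{8n^2}.
\]
The second terms add up to at most $\frac14$. So every optimal solution of~\eqref{eq:problem} has maximum cut value among the sets of size $k$.

Choose pairwise disjoint intervals $I_1,\dots,I_s$ greedily. The interval $I_1$ has the smallest right endpoint, and $I_{i+1}$ has the smallest right endpoint among the intervals that start after $r(I_i)$. Put $p_i=r(I_i)-\frac12$. By the greedy rule, every interval $x$ contains the point $p_i$ for the least $i$ with $r(I_i)>\ell(x)$, and such an $i$ exists. Assign each interval to the leftmost point $p_i$ that it contains. This is a layout in situation (A). We refer to its classes by their indices $1,\dots,s$.

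No interval contains $t$ of the points, since it would form an induced $K_{1,t}$ with the corresponding intervals $I_i$. If $x\in V_i$ is adjacent to $y\in V_j$ with $i<j$, then $x$ contains $p_i,\dots,p_{j-1}$. Hence edges join only classes whose indices differ by less than $t$.

Fix an index $i$, and consider the windows
\[
W_a=\{j\in\{1,\dots,s\}:|j-i|\leq(R-a)t\},\qquad a=0,\dots,R.
\]
Each has $O(t\log n)$ elements, $W_{a+1}\subseteq W_a'$, and $W_R=\{i\}$. Start with a draft on $W_0$, and restrict the output of the $a$-th correction step to $W_a$. Trying all advice gives a list $\mathcal L_i$ of $2^{O(t^7\log^{11}n)}$ subsets of $V_i$. By~\eqref{eq:final}, it contains a set $T_i$ with $|T_i|=|S_i|$ and $\Delta(T_i-S_i)=0$.

The second terms of $b$ make the values of $h$ pairwise distinct. By~\eqref{eq:field}, the set $S_i$ consists of the $|S_i|$ vertices of $V_i$ with the largest fields, and every other subset of this size has negative gain. So $T_i=S_i$, that is, $S_i\in\mathcal L_i$.

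It remains to choose one member of every list so that the union has size $k$ and maximizes $f$. The function $f$ is a sum of terms, each depending on one class or on two classes at distance less than $t$. So we process the classes from left to right by dynamic programming, and remember the last $t$ choices and the number of vertices chosen so far. The set $S$ is among the candidates, so the result is optimal. The total time is $2^{O(t^8\log^{11}n)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
If an interval meets $t\geq3$ pairwise disjoint intervals, then $t-2$ of them lie in its interior. With all lengths in $[1,\rho]$, this forces $t-2<\rho$. So the graph is $K_{1,\lceil\rho\rceil+2}$-free, and Theorem~\ref{th:max} applies. The model with the prescribed lengths does not have to be given. For a fixed set $C$, rescale and take $\rho=\max C/\min C$.
\end{proof}

\section{Minimum Bisection}

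In this section $\theta=1$, and the weights $b$ are arbitrary. We need a layout with few points whose gaps are all stable.

Build a binary tree of segments whose root is the line. A segment $K$ that contains $j\geq2$ integers is split at a point $p_K$ into two children that contain $\lfloor j/2\rfloor$ and $\lceil j/2\rceil$ integers. A segment that contains one integer is a leaf. The tree has depth $O(\log n)$. For a non-leaf segment $K$, let $V_K$ be the set of intervals of $B_K$ that contain $p_K$.

A \emph{frame} is a set of non-leaf segments that contains the root and is closed under taking parents. A frame defines a layout with the points $p_K$ and the classes $V_K$, for $K$ in the frame. Its gaps are the segments outside the frame whose parent is in the frame. Every gap contains at most $n$ integers, and therefore at most $n/2$ intervals.

\begin{lemma}\label{lem:frame}
There is a frame with $O(\log^4n)$ segments whose gaps are all stable.
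\end{lemma}

\begin{proof}
Call a segment $J$ of the tree \emph{unstable} if it has a \emph{witness}. A witness consists of a proper ancestor $K$ of $J$, an exchange $(X,Y)$ in $J$, and balanced flips $z_1,z_2$ supported on the intervals of $V_K$ with an endpoint in $J$, such that the flips $\alpha=Y+z_1$ and $\beta=-X+z_2$ satisfy
\[
\Delta(\alpha)+\Delta(\beta)>0.
\]
A leaf is not unstable, because it contains no interval and so $\alpha$ and $\beta$ are balanced.

Let the frame consist of the root, the unstable segments, and their ancestors. A gap $J$ of this frame is not unstable. Among the classes of the frame, only those of the ancestors of $J$ can have an endpoint in $J$. So all gaps are stable, and it remains to bound the size of the frame.

Call two witnesses \emph{independent} if, for every flip $\gamma\in\{\alpha,\beta\}$ of the first and every flip $\gamma'\in\{\alpha',\beta'\}$ of the second, the supports are disjoint and $\ip{\gamma}{\gamma'}=0$. We claim that a family of pairwise independent witnesses has at most $q=\log(n+1)$ members.

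Suppose that it has more, and index them by $i$. The numbers $|X_i|=|Y_i|$ sum to at most $n$. So two different subfamilies have the same sum. After deleting their common members, we get disjoint index sets $I$ and $I'$, not both empty, with equal sums. Then both
\[
\sum_{i\in I}\alpha_i+\sum_{i\in I'}\beta_i\qquad\text{and}\qquad\sum_{i\in I}\beta_i+\sum_{i\in I'}\alpha_i
\]
are balanced flips. By~\eqref{eq:sum} and independence, their gains add up to
\[
\sum_{i\in I\cup I'}\bigl(\Delta(\alpha_i)+\Delta(\beta_i)\bigr)>0.
\]
This contradicts the optimality of $S$ and proves the claim.

Now fix one witness for every inclusion-minimal unstable segment. These segments are pairwise disjoint. The witnesses of two of them, $J$ and $J'$, are independent in each of the following cases.
\begin{enumerate}
\item \emph{They use different ancestors $K$ and $K'$ of the same depth.} Their flips are then supported on $B_K$ and $B_{K'}$. These sets are disjoint and have no edges between them.
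\item \emph{They use the same ancestor $K$, and $J,J'$ lie on the same side of $p_K$.} The sets $B_J$ and $B_{J'}$ are disjoint from each other and from $V_K$, and have no edges between them. An interval of $V_K$ has only one endpoint on this side of $p_K$. So, for $a,a'\in\{1,2\}$, the flips $z_a$ and $z'_{a'}$ have disjoint supports. They are balanced and lie in a clique, which gives $\ip{z_a}{z'_{a'}}=0$. Finally, a vertex $y\in B_{J'}$ is adjacent to all or to none of the intervals of $V_K$ with an endpoint in $J$. Hence $\ip{z_a}{y}=0$, and the same holds with the two witnesses interchanged.
\end{enumerate}
By the first case, at most $q$ ancestors are used at each depth. By the second case, each is used by at most $2q$ witnesses. So there are $O(\log^3n)$ minimal unstable segments. Every segment of the frame is the root, one of these segments, or an ancestor of one. Thus the frame has $O(\log^4n)$ segments.
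\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:min}]
We solve~\eqref{eq:problem} for $\theta=1$ and arbitrary weights by recursion on $n$. Instances with at most one vertex are trivial.

Try all frames of the size given by Lemma~\ref{lem:frame}. There are $2^{O(\log^5n)}$ of them. For each frame, put $W=P$ and run $R$ correction steps with every possible advice. Solve the instances on the gaps recursively. Let $T$ be the final draft. Solve every gap once more, as in the second operation of the step but with $T$ in place of $U$, and unite these solutions with the sets $T_c$. Output the best set of size $k$ obtained in any run.

Consider the frame of Lemma~\ref{lem:frame} and the right advice. We are in situation (B), and by induction the recursive calls return optimal solutions. So~\eqref{eq:final} holds, and~\eqref{eq:sum} gives
\[
\Delta\Bigl(\sum_{c\in P}(T_c-S_c)\Bigr)=0.
\]
Thus the sets $T_c$ and the sets $S\cap B_J$ together form an optimal solution. There are no edges between different gaps, so the last recursive calls complete $T$ to a set of size $k$ that is at least as good. Hence the output is optimal.

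Since $m=O(\log^4n)$, a run uses $O(\log^{32}n)$ bits of advice. The algorithm therefore makes $2^{O(\log^{32}n)}$ recursive calls, each on at most $n/2$ vertices. The weights in a call differ from the current ones by integers of size at most $n$. The total time is $2^{O(\log^{33}n)}$ times a polynomial in the input length. Taking $b=-\frac12\deg$ proves the theorem.
\end{proof}

\section{Conclusion}

Unless NP has quasi-polynomial algorithms, Maximum Cut is not NP-hard on interval graphs with any fixed set of positive lengths, and Minimum Bisection is not NP-hard on interval graphs at all. The difference between the two problems comes from one inequality in the proof of Lemma~\ref{lem:correction}. For $\theta=1$, doing the two halves of an exchange separately is at least as good in total as doing them together. For $\theta=-1$ this fails, which is why a half Red, half Blue gadget can be rigid and at the same time invisible to the intervals over it.

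We have not tried to optimize the exponents. The main point that our results leave open is the following.

\begin{question}
Can Minimum Bisection on interval graphs be solved in polynomial time?
\end{question}

\end{document}
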